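\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\bm{\varepsilon}}
\newcommand{\x}{\bm{x}}

\begin{document}

\begin{center}
{\Large Type I error inflation for group sequential $t$-tests with normal-theory significance levels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}

\noindent Group sequential boundaries are usually computed for a known variance. When the variance is estimated, it has been standard since 1977 to apply the same nominal levels to $t$ statistics. Numerical studies have repeatedly found that this inflates the type I error rate, but to our knowledge there is no proof that it must. For one-sided tests in the normal linear model, with any number of analyses, we prove strict inflation in finite samples whenever successive nominal levels increase by an explicit factor. The factor tends to one as the sample grows, and the condition holds for the two-stage O'Brien--Fleming design from three observations per arm per stage. We further derive the leading term of the error for an arbitrary efficacy boundary. It is positive for Pocock's boundary and negative for boundaries that rise quickly enough, so inflation is not universal. Finally, with equal nominal levels, estimating the variance only once makes the test conservative. Two-stage designs illustrate the results.

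\section{Introduction}

Interim analyses allow a clinical trial to stop once the evidence of efficacy is convincing. The common stopping boundaries (Pocock, 1977; O'Brien and Fleming, 1979; Lan and DeMets, 1983; Wang and Tsiatis, 1987) are calibrated for normal statistics with known variance. In practice the variance is re-estimated at each analysis. The degrees of freedom can be few, for example in a rare disease or when a small number of clusters are the units of analysis.

Pocock (1977) proposed to keep the nominal significance level of each analysis and apply it to the $t$ statistic. This is known as the \emph{significance level approach}, or quantile substitution (Jennison and Turnbull, 2000; Wason et al., 2016). Each analysis then has exactly its nominal level. The overall error rate changes nonetheless, because successive $t$ statistics do not have the dependence structure of their normal counterparts. Jennison and Turnbull (1991, 1997) obtained their joint distribution, from which the error rate of any one design can be computed recursively. Calculations and simulations for selected designs have found it to be somewhat above target, and have motivated corrected critical values (Jennison and Turnbull, 2000; Shao and Feng, 2007; Nikolakopoulos, Roes and van der Tweel, 2018; Rom and McTague, 2020). To our knowledge, whether the error always has this sign, and what determines the sign, have remained open.

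In this article, we address these questions analytically. First, we prove a finite-sample inequality: under an explicit condition on the nominal levels, the significance level approach strictly exceeds its target. Second, we obtain a closed-form leading term for the error of any efficacy boundary. It establishes inflation in large samples for every nonincreasing boundary, and it identifies designs for which the sign is reversed. Pocock's boundary at conventional levels is covered only by this second result. Finally, we show that the inflation for Pocock's boundary disappears if the variance estimate is not updated.

\section{Sequential Normal Linear Model}
\label{s:model}

Consider a trial with $K\ge2$ analyses, held after $N_1<\dots<N_K$ observations, and the model
\begin{equation}\label{eq:model}
Y_i=\beta x_i+\bm{\gamma}^T\bm{g}_i+\sigma\varepsilon_i,\qquad i=1,\dots,N_K.
\end{equation}
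The treatment variable $x_i$ and covariates $\bm{g}_i$ are fixed, and the $\varepsilon_i$ are independent $\mathcal{N}(0,1)$ errors. Model \eqref{eq:model} includes the one-sample and two-sample problems, the analysis of covariance, and the analysis of cluster means with equal cluster sizes. We test $\beta=0$ against $\beta>0$, and compute all probabilities at $\beta=0$. As is usual for non-binding rules, futility stopping is ignored.

Let $E_k\subset\mathbb{R}^{N_K}$ consist of the vectors that vanish after coordinate $N_k$ and are orthogonal to every covariate column. Then $E_1\subset\dots\subset E_K$. Write $P_k$ for the orthogonal projection onto $E_k$, and define
\[
I_k=\|P_k\x\|^2,\qquad S_k=\langle P_k\x,\eps\rangle,\qquad Q_k=\|P_k\eps\|^2,\qquad \nu_k=\dim E_k-1 .
\]
Up to scale, these are the information, the score, the null residual sum of squares and the residual degrees of freedom at analysis $k$. We assume $0<I_1<\dots<I_K$, $\nu_1\ge1$ and $\nu_{k+1}\ge\nu_k+2$. The usual statistics are
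\[
Z_k=\frac{S_k}{\sqrt{I_k}},\qquad T_k=\frac{Z_k}{\sqrt{V_k/\nu_k}},\qquad V_k=Q_k-Z_k^2 .
\]
Here $V_k\sim\chi^2_{\nu_k}$ is independent of $Z_k$, and $(Z_1,\dots,Z_K)$ is normal with unit variances and correlations $\rho_{ij}=\rho_{ji}=\sqrt{I_i/I_j}$ for $i\le j$ (Jennison and Turnbull, 1997).

Fix nominal levels $a_k\in(0,1/2)$. Let $c_k$ and $t_k$ be the upper $a_k$ quantiles of the standard normal and $t_{\nu_k}$ distributions. The intended and the actual type I error rates are
\[
\alpha=\PP(Z_k>c_k\text{ for some }k),\qquad \alpha_T=\PP(T_k>t_k\text{ for some }k).
\]
We write $\phi$ for the standard normal density and $\overline\Phi$ for its upper tail function.

\section{Type I Error Rate of the Significance Level Approach}

\subsection{Inflation in finite samples}
\label{s:finite}

Put $q_k=I_kt_k^2/(\nu_k+t_k^2)$, so that $T_k>t_k$ is equivalent to $S_k>\sqrt{q_kQ_k}$. For $k<K$ define
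\[
M_k(q)=\frac{(1-q/I_{k+1})^{\nu_{k+1}/2}}{(1-q/I_k)^{\nu_k/2}},\qquad 0\le q<I_k .
\]

\begin{theorem}\label{thm:finite}
(Finite-sample inflation) Suppose that, for $k=1,\dots,K-1$,
\begin{equation}\label{eq:cond}
\frac{\nu_k}{I_k}\le\frac{\nu_{k+1}}{I_{k+1}},\qquad q_{k+1}<I_k,\qquad \frac{a_{k+1}}{a_k}\ge\max\{1,M_k(q_{k+1})\}.
\end{equation}
Then $\alpha_T>\alpha$.
\end{theorem}

We prove Theorem \ref{thm:finite} in Appendix A. Condition \eqref{eq:cond} involves only adjacent analyses and univariate $t$ quantiles, and it is unchanged when $\x$ is rescaled. For a one-sample trial ($p=1$), or a two-arm trial with constant allocation ratio ($p=2$), we may take $I_k=N_k$ and $\nu_k=N_k-p$. The first inequality is then automatic, and
\begin{equation}\label{eq:Mbound}
\log M_k(q)=\frac12\int_0^q\frac{(y-p)(N_{k+1}-N_k)}{(N_k-y)(N_{k+1}-y)}\,dy
\le\frac{q^2(N_{k+1}-N_k)}{4(N_k-q)(N_{k+1}-q)} .
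\end{equation}
As $N_1\to\infty$, we have $q_{k+1}\to c_{k+1}^2$ and this bound tends to zero. Theorem \ref{thm:finite} therefore covers every such design with strictly increasing nominal levels, from an explicitly computable sample size onward. Examples are the O'Brien--Fleming boundary and all Wang--Tsiatis boundaries $c_k\propto I_k^{\Delta-1/2}$ with $\Delta<1/2$.

As in the Gaussian comparison of Slepian (1962), the proof differentiates along a path that keeps every marginal probability fixed. We join the $t$-test to the known-variance test through the rejection regions
\begin{equation}\label{eq:region}
R_k(w,\lambda)=\left\{S_k>w\sqrt{Q_k+\lambda}\right\}
=\left\{Z_k>w\sqrt{\frac{V_k+\lambda}{I_k-w^2}}\right\},
\end{equation}
where $\lambda\ge0$ and $w\in(0,\sqrt{I_k})$ is chosen to give probability $a_k$. Raising $\lambda$ moves rejection probability from samples with a small variance estimate to samples with a large one. When the $K$ regions are moved at suitable relative speeds, the latter samples are more likely to be rejected at another analysis anyway. The overall error rate therefore falls along the path.

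\subsection{Leading term of the error for a general boundary}

Let $F$ be the joint distribution function of $(Z_1,\dots,Z_K)$. Write $F_k$ and $F_{ij}$ for its first and second partial derivatives at $(c_1,\dots,c_K)$. For $i\ne j$, $F_{ij}$ is the density of $(Z_i,Z_j)$ at $(c_i,c_j)$ times the conditional probability of crossing no other boundary, and so it is positive.

\begin{theorem}\label{thm:expansion}
(Leading term) Fix $K$, the levels $a_k$ and the ratios $I_k/I_K$. Let $n=\nu_K\to\infty$ with $\nu_k/n\to\tau_k>0$. Then
\begin{equation}\label{eq:expansion}
\alpha_T=\alpha+\frac14\sum_{i<j}\rho_{ij}F_{ij}\left(\frac{c_i^2}{\nu_i}-\frac{c_j^2}{\nu_j}\right)+o(n^{-1}).
\end{equation}
\end{theorem}

Appendix B gives the proof. When $\tau_k=I_k/I_K$, the sign of each summand is governed by $c_k/\sqrt{I_k}$, the standardized effect estimate needed to stop at analysis $k$. If this threshold strictly decreases with $k$, then $\alpha_T>\alpha$ for all large $n$. This covers every nonincreasing boundary, including Pocock's. If the threshold strictly increases, then $\alpha_T<\alpha$ for all large $n$. Some condition on the levels is therefore necessary in Theorem \ref{thm:finite}.

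\subsection{Tests with a single variance estimate}

One can instead estimate the variance at the first analysis only, as in Stein (1945). Because $V_1$ is independent of $(Z_1,\dots,Z_K)$, the following result applies.

\begin{theorem}\label{thm:single}
(Single variance estimate) Let $(Z_1,\dots,Z_K)$ be centered normal with unit variances and any correlation matrix, and let $V\sim\chi^2_\nu$ be independent of it. Let $c$ and $t$ be the upper quantiles of the normal and $t_\nu$ distributions at a common level $a$. Then
\[
\PP\left(\max_k Z_k>t\sqrt{V/\nu}\right)\le\PP\left(\max_k Z_k>c\right).
\]
\end{theorem}

The short proof in Appendix C combines Jensen's inequality with a monotonicity property of Gaussian maxima used by Chernozhukov, Chetverikov and Kato (2015). Thus Pocock's levels give a valid test at every sample size if the first variance estimate is retained. Table \ref{tab:summary} collects our conclusions.

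\begin{table}[htbp]
\centering
\caption{Direction of the error for boundaries $c_k\propto I_k^{\Delta-1/2}$ in a two-arm trial with constant allocation ratio. The O'Brien--Fleming boundary has $\Delta=0$ and Pocock's has $\Delta=1/2$.}
\label{tab:summary}
\medskip
\begin{tabular}{llll}
\toprule
Boundary & Variance estimate & Direction & Range of validity\\
\midrule
$\Delta<1/2$ & Updated & Above $\alpha$ & Whenever \eqref{eq:cond} holds\\
$\Delta<1$ & Updated & Above $\alpha$ & All large samples\\
$\Delta>1$ & Updated & Below $\alpha$ & All large samples\\
$\Delta=1/2$ & First analysis only & At most $\alpha$ & Every sample size\\
\bottomrule
\end{tabular}
\end{table}

\section{Application to Two-Stage Designs}

Consider a two-arm trial with equal allocation and analyses after $N$ and $2N$ observations. At one-sided level $0.025$, the O'Brien--Fleming boundary is $(c_1,c_2)\approx(2.797,1.977)$ (Jennison and Turnbull, 2000). Hence $a_2>0.02$ and $a_2/a_1>9$.

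For $N=6$, we have $(\nu_1,\nu_2)=(4,10)$ and $t_2<2.36$, which gives $q_2/I_2<0.358$. Since $M_1$ first decreases and then increases (proof of Lemma \ref{lem:ratio}),
\[
M_1(q_2)\le\frac{0.642^5}{0.284^2}<1.4 .
\]
For $N\ge8$, take $I_k=N_k$. Then $q_2\le t_2^2<2.27^2<5.16$, and \eqref{eq:Mbound} gives $\log M_1(q_2)<1.8<\log9$. By Theorem \ref{thm:finite}, this design exceeds its intended level for every sample size with at least three observations per arm per stage.

The magnitude follows from \eqref{eq:expansion}, where $F_{12}$ is now a bivariate normal density. The leading term is about $0.0047/N$ for this design, and about $0.0059/N$ for Pocock's boundary $c_1=c_2\approx2.178$. The error is thus systematic, although small in trials of moderate size.

\section{Discussion}

We have proved that the significance level approach strictly inflates the type I error rate for a broad class of one-sided designs, with any number of analyses and without a large-sample approximation. For general efficacy boundaries, the leading term of the error is a positive combination of the differences $c_i^2/\nu_i-c_j^2/\nu_j$. This accounts for the direction seen in numerical studies, and shows that it depends on the shape of the boundary. When strict error control is required for a design satisfying \eqref{eq:cond}, the critical values must be recalibrated, for example by the recursion of Jennison and Turnbull (1991).

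Two limitations remain. First, equal nominal levels of conventional size do not satisfy \eqref{eq:cond}. For Pocock's boundary we have proved inflation only for sufficiently large samples, and we do not know whether it holds at every sample size. Second, Theorems \ref{thm:finite} and \ref{thm:expansion} concern an upper efficacy boundary. The pathwise argument of Lemma \ref{lem:path} does not extend directly to two-sided tests or binding futility rules.

\section*{Appendix A: Proof of Theorem \ref{thm:finite}}

Given $0<w_k<\sqrt{I_k}$ and $\lambda_k>0$, write $R_k=R_k(w_k,\lambda_k)$, regarded as an open set of vectors $\eps$. Put
\[
d_k=\frac{I_k}{w_k}-w_k,\qquad h_k(v)=w_k\sqrt{\frac{v+\lambda_k}{I_k-w_k^2}} .
\]
We call the parameters \emph{ordered} if
\begin{equation}\label{eq:ordered}
w_1\ge\dots\ge w_K,\qquad \lambda_1\le\dots\le\lambda_K,\qquad \frac{\lambda_1}{d_1}\ge\dots\ge\frac{\lambda_K}{d_K}.
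\end{equation}
Fix $k$, a unit vector $\bm\omega\in E_k$ orthogonal to $P_k\x$, and a vector $\eps'$ orthogonal to $E_k$. The curve
\begin{equation}\label{eq:curve}
\eps(v)=h_k(v)\frac{P_k\x}{\sqrt{I_k}}+\sqrt v\,\bm\omega+\eps',\qquad v>0,
\end{equation}
lies on the boundary $\partial R_k$ and has $V_k=v$.

\begin{lemma}\label{lem:path}
Suppose the parameters are ordered and $j\ne k$. If $\eps(v)\in R_j$, then $\eps(v')\in R_j$ for all $v'>v$.
\end{lemma}

\noindent\emph{Proof.} Let $L_j=S_j^2/w_j^2-Q_j$. Then $R_j=\{S_j>0,\ L_j>\lambda_j\}$, and $L_j=\lambda_j$ on $\partial R_j$. It suffices to show that $L_j$ is nondecreasing along the curve while the curve is in $R_j$, since the curve then cannot reach $\partial R_j$. We parameterize the curve by $s=S_k=\sqrt{I_k}\,h_k(v)$, which increases with $v$. Along it,
\[
Q_k=\frac{s^2}{w_k^2}-\lambda_k,\qquad v=\frac{d_ks^2}{I_kw_k}-\lambda_k .
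\]

Let $j>k$. Both $S_j-S_k$ and $Q_j-Q_k\ge0$ are constant along the curve. In $R_j$ we therefore have
\[
\frac12\frac{dL_j}{ds}=\frac{S_j}{w_j^2}-\frac{s}{w_k^2}
\ge\frac{\sqrt{Q_j+\lambda_j}}{w_j}-\frac{\sqrt{Q_k+\lambda_k}}{w_k}\ge0,
\]
by the first two orderings in \eqref{eq:ordered}.

Let $j<k$. Differentiating \eqref{eq:curve} and substituting $\sqrt v\,\bm\omega=P_k\eps-sP_k\x/I_k$ gives
\[
\frac{d\eps}{ds}=\frac1{vI_k}\left(\frac{d_ks}{w_k}P_k\eps-\lambda_kP_k\x\right).
\]
Since $L_j$ is a quadratic form in $P_j\eps$, its derivative in the direction $P_k\eps$ is $2L_j$. Its derivative in the direction $P_k\x$ is $2S_j(I_j/w_j^2-1)=2d_jS_j/w_j$. In $R_j$ we have $S_j/w_j=\sqrt{Q_j+L_j}$, and hence
\[
\frac{dL_j}{ds}=\frac2{vI_k}\left(d_kL_j\sqrt{Q_k+\lambda_k}-d_j\lambda_k\sqrt{Q_j+L_j}\right).
\]
The map $L\mapsto L/\sqrt{Q_j+L}$ increases on $(0,\infty)$. Using $L_j>\lambda_j$, $Q_j\le Q_k$ and the last two orderings in \eqref{eq:ordered}, we obtain
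\[
\frac{d_kL_j}{\sqrt{Q_j+L_j}}\ge\frac{d_k\lambda_j}{\sqrt{Q_j+\lambda_j}}\ge\frac{d_j\lambda_k}{\sqrt{Q_k+\lambda_k}} .
\]
Thus $dL_j/ds\ge0$. \hfill$\square$

\medskip

By \eqref{eq:region}, $\PP\{R_k(w,\lambda)\}$ strictly decreases in $\lambda$. It also strictly decreases from $1/2$ to $0$ as $w$ runs over $(0,\sqrt{I_k})$. There is therefore a unique $W_k(\lambda)$ at which it equals $a_k$. The function $W_k$ is continuous on $[0,\infty)$ and decreases from $\sqrt{q_k}$ to $0$. By the implicit function theorem, it has a continuous negative derivative on $(0,\infty)$. From now on take $w_k=W_k(\lambda_k)$, and define
\[
G(\lambda_1,\dots,\lambda_K)=\PP(\eps\notin R_1\cup\dots\cup R_K).
\]
This function is continuous on $[0,\infty)^K$, and $G(0,\dots,0)=1-\alpha_T$. Moreover, $h_k(v)=h_k(0)\sqrt{1+v/\lambda_k}$, so the constraint $\EE\,\overline\Phi\{h_k(V_k)\}=a_k$ forces $h_k(0)\to c_k$ as $\lambda_k\to\infty$. Hence
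\begin{equation}\label{eq:limit}
G\to1-\alpha\quad\text{as }\min_k\lambda_k\to\infty .
\end{equation}

\begin{lemma}\label{lem:deriv}
The function $G$ is continuously differentiable on $(0,\infty)^K$. Wherever the parameters are ordered, $\partial G/\partial\lambda_k\ge0$ for every $k$, and $\partial G/\partial\lambda_1>0$.
\end{lemma}

\noindent\emph{Proof.} Each $\partial R_k$ is the graph of a real analytic function over a hyperplane. These hypersurfaces are distinct. Indeed, for $i<j$, translation along $(P_j-P_i)\x$ preserves $\partial R_i$ and can make $S_j$ negative, whereas $S_j>0$ on $\partial R_j$. Distinct closed connected analytic hypersurfaces meet in a set of surface measure zero.

Let $H_k(v)$ be the probability that the point \eqref{eq:curve} lies in no $R_j$ with $j\ne k$, when $\bm\omega$ is uniform and $\eps'$ is independent standard normal on $E_k^\perp$. Write $\dot h_k$ for the total derivative of $h_k$ in $\lambda_k$. Then
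\begin{equation}\label{eq:hdot}
\dot h_k(v)=h_k(v)\left\{b_k+\frac1{2(v+\lambda_k)}\right\},
\end{equation}
where $b_k$ does not depend on $v$. Condition on the component of $\eps$ orthogonal to $P_k\x$, and integrate over $Z_k\le h_k(V_k)$. Differentiating the upper limit gives
\begin{equation}\label{eq:Gderiv}
\frac{\partial G}{\partial\lambda_k}=\EE\left[\phi\{h_k(V_k)\}\,\dot h_k(V_k)\,H_k(V_k)\right].
\end{equation}
To justify this, note that the endpoint almost surely lies on no other boundary, so the other indicators are locally constant there. Also, by \eqref{eq:hdot}, $\phi(h_k)\dot h_k$ is bounded in $v$, locally uniformly in $\lambda_k$. Dominated convergence gives both \eqref{eq:Gderiv} and its continuity in $(\lambda_1,\dots,\lambda_K)$.

Differentiating $\PP(R_k)=a_k$ gives $\EE[\phi\{h_k(V_k)\}\dot h_k(V_k)]=0$. By \eqref{eq:hdot}, there is then a $v_0>0$ such that $\dot h_k$ is positive below $v_0$ and negative above it. Consequently
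\[
\frac{\partial G}{\partial\lambda_k}=\EE\left[\phi\{h_k(V_k)\}\,\dot h_k(V_k)\,\{H_k(V_k)-H_k(v_0)\}\right].
\]
For ordered parameters, $H_k$ is nonincreasing by Lemma \ref{lem:path}. The derivative is therefore nonnegative, and it is positive unless $H_k$ is constant.

It remains to show that $H_1$ is not constant. Let $\bm y=(P_2-P_1)\eps'$, which ranges over a space of dimension at least two. With positive probability, the following three events occur together:
\begin{itemize}
\item $\langle\bm y,\x\rangle>0$;
\item the component of $\bm y$ orthogonal to $(P_2-P_1)\x$ is so large that $\eps(1)\notin R_2$;
\item $S_j<0$ at $\eps(1)$ for every $j\ge3$.
\end{itemize}
In that case $\eps(1)$ lies in no rejection region. As $v\to\infty$, however, $S_2\to\infty$ and
\[
L_2=\frac{(s+\langle\bm y,\x\rangle)^2}{w_2^2}-\frac{s^2}{w_1^2}+\lambda_1-\|\bm y\|^2\to\infty,
\]
because $w_2\le w_1$. Together with Lemma \ref{lem:path}, this gives $H_1(1)>\lim_{v\to\infty}H_1(v)$. \hfill$\square$

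\medskip

To construct a path of ordered parameters, we compare the marginal probabilities at adjacent analyses. Put $\eta=\lambda/(I_k-w^2)$ and write
\[
p_k(w,\eta)=\PP\{R_k(w,\lambda)\}=\EE\,\overline\Phi\left(w\sqrt{\eta+\frac{V_k}{I_k-w^2}}\right).
\]

\begin{lemma}\label{lem:ratio}
Under \eqref{eq:cond}, $p_{k+1}(w,\eta)\le(a_{k+1}/a_k)\,p_k(w,\eta)$ whenever $0<w\le\sqrt{q_{k+1}}$ and $\eta\ge0$.
\end{lemma}

\noindent\emph{Proof.} The formula of Craig (1991) states that $\overline\Phi(z)=\pi^{-1}\int_0^{\pi/2}\exp\{-z^2/(2\sin^2\vartheta)\}\,d\vartheta$ for $z\ge0$. With $r=w^2/\sin^2\vartheta$, it gives
\[
p_k(w,\eta)=\frac1\pi\int_0^{\pi/2}e^{-r\eta/2}\left(1+\frac r{I_k-w^2}\right)^{-\nu_k/2}d\vartheta .
\]
The ratio of the integrand for $k+1$ to that for $k$ has logarithmic derivative in $r$ equal to
\[
\frac12\left(\frac{\nu_k}{I_k+r-w^2}-\frac{\nu_{k+1}}{I_{k+1}+r-w^2}\right).
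\]
This is nonpositive for $r\ge w^2$, because $\nu_kI_{k+1}\le\nu_{k+1}I_k$ and $\nu_k\le\nu_{k+1}$. The ratio is thus at most its value at $r=w^2$, which is $M_k(w^2)$.

The derivative $M_k'(q)$ has the sign of $\nu_kI_{k+1}-\nu_{k+1}I_k+(\nu_{k+1}-\nu_k)q$, an increasing function of $q$. Hence $M_k$ attains its maximum over $[0,q_{k+1}]$ at an endpoint. Therefore $M_k(w^2)\le\max\{1,M_k(q_{k+1})\}\le a_{k+1}/a_k$. \hfill$\square$

\medskip

\noindent\emph{Proof of Theorem \ref{thm:finite}.} For $\ell\ge0$, set $\lambda_1=\ell$ and $w_1=W_1(\ell)$, and define recursively
\[
w_{k+1}=\min\{w_k,\,W_{k+1}(\lambda_k)\},\qquad \lambda_{k+1}=W_{k+1}^{-1}(w_{k+1}).
\]
Then $w_{k+1}\le w_k$ and $\lambda_{k+1}\ge\lambda_k\ge\ell$. By induction, each $\lambda_k(\ell)$ is continuous and nondecreasing on $[0,\infty)$, and locally Lipschitz on $(0,\infty)$.

The path starts at the $t$-test. Lemma \ref{lem:ratio} at $w=\sqrt{q_{k+1}}$ and $\eta=0$ gives $p_k(\sqrt{q_{k+1}},0)\ge a_k$, so $q_k\ge q_{k+1}$. It follows by induction that $\lambda_k(0)=0$ for every $k$.

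For $\ell>0$ the parameters are ordered. Only the third part of \eqref{eq:ordered} needs checking, and there are two cases. If $w_{k+1}=W_{k+1}(\lambda_k)$, then $\lambda_{k+1}=\lambda_k$ and $d_{k+1}\ge d_k$, as required. Otherwise $w_{k+1}=w_k=w\le\sqrt{q_{k+1}}$. Put $\eta_j=\lambda_j/(I_j-w^2)$ for $j=k,k+1$. Since $p_k(w,\eta_k)=a_k$, Lemma \ref{lem:ratio} gives
\[
p_{k+1}(w,\eta_k)\le a_{k+1}=p_{k+1}(w,\eta_{k+1}).
\]
Hence $\eta_{k+1}\le\eta_k$. This is the required inequality, because $\lambda_j/d_j=w\eta_j$.

By Lemma \ref{lem:deriv}, the locally Lipschitz function $\ell\mapsto G\{\lambda_1(\ell),\dots,\lambda_K(\ell)\}$ has derivative at least $\partial G/\partial\lambda_1>0$ for almost every $\ell>0$. It is therefore strictly increasing. It starts at $1-\alpha_T$ and tends to $1-\alpha$ by \eqref{eq:limit}, so $\alpha_T>\alpha$. \hfill$\square$

\section*{Appendix B: Proof of Theorem \ref{thm:expansion}}

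With $S_0=I_0=0$, let $\xi_k=(S_k-S_{k-1})/\sqrt{I_k-I_{k-1}}$. These are independent standard normal variables, and each $Z_k$ is a fixed linear combination of $\xi_1,\dots,\xi_k$. Decompose $V_k=U_k+B_k$, where
\[
U_k=Q_k-\sum_{l\le k}\xi_l^2,\qquad B_k=\sum_{l\le k}\xi_l^2-Z_k^2 .
\]
The sequence $U_k\sim\chi^2_{\nu_k-k+1}$ has independent increments and is independent of $\bm\xi=(\xi_1,\dots,\xi_K)$. Put
\[
\theta_k=t_k\sqrt{U_k/\nu_k},\qquad \delta_k=t_k\sqrt{V_k/\nu_k}-\theta_k\ge0 .
\]
The $t$-test never rejects exactly when $Z_k\le\theta_k+\delta_k$ for all $k$. Splitting this event by the first $k$, if any, with $Z_k>\theta_k$ gives
\begin{equation}\label{eq:split}
1-\alpha_T=\EE F(\theta_1,\dots,\theta_K)+\sum_{k=1}^K\pi_k,
\end{equation}
where
\[
\pi_k=\PP\left(\theta_k<Z_k\le\theta_k+\delta_k;\ Z_j\le\theta_j\text{ for }j<k;\ Z_j\le\theta_j+\delta_j\text{ for }j>k\right).
\]

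\emph{The first term.} We use the expansion $t_k=c_k+(c_k^3+c_k)/(4\nu_k)+O(n^{-2})$ (Abramowitz and Stegun, 1964, formula 26.7.5). Together with the moments of chi-squared variables, it gives
\begin{align*}
\EE(\theta_k-c_k)&=\frac{c_k^3}{4\nu_k}-\frac{(k-1)c_k}{2\nu_k}+o(n^{-1}),\\
\EE(\theta_i-c_i)(\theta_j-c_j)&=\frac{c_ic_j}{2\nu_j}+o(n^{-1})\qquad(i\le j),
\end{align*}
and $\EE|\theta_k-c_k|^3=O(n^{-3/2})$. Differentiating the identity
\[
F_k=\phi(c_k)\,\PP(Z_j-\rho_{jk}Z_k\le c_j-\rho_{jk}c_k\text{ for all }j\ne k)
\]
gives $F_{kk}=-c_kF_k-\sum_{j\ne k}\rho_{jk}F_{jk}$. The third derivatives of $F$ are bounded, because its covariance matrix is nonsingular. In the second-order Taylor expansion the terms in $c_k^3F_k$ cancel, leaving
\begin{align}
\EE F(\theta_1,\dots,\theta_K)={}&1-\alpha-\sum_k\frac{(k-1)c_k}{2\nu_k}F_k\nonumber\\
&+\sum_{i<j}F_{ij}\left\{\frac{c_ic_j}{2\nu_j}-\frac{\rho_{ij}}4\left(\frac{c_i^2}{\nu_i}+\frac{c_j^2}{\nu_j}\right)\right\}+o(n^{-1}).\label{eq:smooth}
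\end{align}

\emph{The terms $\pi_k$.} Condition on $(U_1,\dots,U_K)$ and on the residual of $\bm\xi$ after regression on $Z_k$. This fixes $\theta_k$, $B_k$ and $\delta_k$, and leaves $Z_k$ standard normal. Therefore
\[
n\pi_k=\EE\left\{n\delta_k\int_0^1\phi(\theta_k+u\delta_k)\,J_n(\theta_k+u\delta_k)\,du\right\},
\]
where $J_n(z)$ is the indicator of the conditions for $j\ne k$ when $Z_k$ is set to $z$. We have $n\delta_k\to c_kB_k/(2\tau_k)$ in probability. The bound $\delta_k\le t_kB_k/(2\sqrt{\nu_kU_k})$ shows that $n\delta_k$ is bounded in $L^2$, and so uniformly integrable. Each $Z_j-\rho_{jk}Z_k$ with $j\neq k$ has a continuous distribution, so the indicators also converge in probability. With $J=\prod_{j\ne k}\mathbf 1\{Z_j\le c_j\}$, it follows that
\begin{equation}\label{eq:pik}
\pi_k=\frac{c_k\phi(c_k)}{2\nu_k}\,\EE(B_kJ\mid Z_k=c_k)+o(n^{-1}).
\end{equation}

The residual of $(\xi_1,\dots,\xi_k)$ after regression on $Z_k$ is standard normal in $k-1$ dimensions and has squared norm $B_k$. Multiply it by $\kappa>0$. This leaves $Z_j$ unchanged for $j\ge k$, and multiplies $Z_i-\rho_{ik}Z_k$ by $\kappa$ for $i<k$. We differentiate $\EE(J\mid Z_k=c_k)$ at $\kappa=1$ in two ways, through the density of the residual and through the thresholds. Equating the results gives
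\[
\phi(c_k)\,\EE[\{B_k-(k-1)\}J\mid Z_k=c_k]=-\sum_{i<k}(c_i-\rho_{ik}c_k)F_{ik}.
\]
Substituting in \eqref{eq:pik} and summing over $k$, we obtain
\[
\sum_k\pi_k=\sum_k\frac{(k-1)c_k}{2\nu_k}F_k-\sum_{i<j}F_{ij}\,\frac{c_ic_j-\rho_{ij}c_j^2}{2\nu_j}+o(n^{-1}).
\]
Adding this to \eqref{eq:smooth} in \eqref{eq:split} proves \eqref{eq:expansion}. \hfill$\square$

\section*{Appendix C: Proof of Theorem \ref{thm:single}}

Delete duplicate coordinates, so that ties have probability zero, and let $\rho_{jk}$ denote the correlations. Conditioning on the largest coordinate shows that $\max_kZ_k$ has density $\phi(z)A(z)$, where
\[
A(z)=\sum_k\PP\{Z_j-\rho_{jk}Z_k\le(1-\rho_{jk})z\text{ for all }j\ne k\}.
\]
Since $\rho_{jk}\le1$, the function $A$ is nondecreasing. Hence
\[
\psi(u)=\PP\left\{\max_kZ_k>\overline\Phi^{\,-1}(u)\right\}=\int_0^uA\{\overline\Phi^{\,-1}(y)\}\,dy
\]
is concave. The variable $D=\overline\Phi(t\sqrt{V/\nu})$ has mean $a$. Jensen's inequality gives $\EE\psi(D)\le\psi(a)$, which is the assertion. \hfill$\square$

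\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Abramowitz, M. and Stegun, I. A. (1964). \emph{Handbook of Mathematical Functions}. National Bureau of Standards.

Chernozhukov, V., Chetverikov, D., and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probability Theory and Related Fields} 162, 47--70.

Craig, J. W. (1991). A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. In \emph{IEEE MILCOM '91 Conference Record}, 571--575.

Jennison, C. and Turnbull, B. W. (1991). Exact calculations for sequential $t$, $\chi^2$ and $F$ tests. \emph{Biometrika} 78, 133--141.

Jennison, C. and Turnbull, B. W. (1997). Distribution theory of group sequential $t$, $\chi^2$ and $F$-tests for general linear models. \emph{Sequential Analysis} 16, 295--317.

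Jennison, C. and Turnbull, B. W. (2000). \emph{Group Sequential Methods with Applications to Clinical Trials}. Chapman \& Hall/CRC.

Lan, K. K. G. and DeMets, D. L. (1983). Discrete sequential boundaries for clinical trials. \emph{Biometrika} 70, 659--663.

Nikolakopoulos, S., Roes, K. C. B., and van der Tweel, I. (2018). Sequential designs with small samples: evaluation and recommendations for normal responses. \emph{Statistical Methods in Medical Research} 27, 1115--1127.

O'Brien, P. C. and Fleming, T. R. (1979). A multiple testing procedure for clinical trials. \emph{Biometrics} 35, 549--556.

Pocock, S. J. (1977). Group sequential methods in the design and analysis of clinical trials. \emph{Biometrika} 64, 191--199.

Rom, D. M. and McTague, J. A. (2020). Exact critical values for group sequential designs with small sample sizes. \emph{Journal of Biopharmaceutical Statistics} 30, 752--764.

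Shao, J. and Feng, H. (2007). Group sequential $t$-test for clinical trials with small sample sizes across stages. \emph{Contemporary Clinical Trials} 28, 563--571.

Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. \emph{Bell System Technical Journal} 41, 463--501.

Stein, C. (1945). A two-sample test for a linear hypothesis whose power is independent of the variance. \emph{Annals of Mathematical Statistics} 16, 243--258.

Wang, S. K. and Tsiatis, A. A. (1987). Approximately optimal one-parameter boundaries for group sequential trials. \emph{Biometrics} 43, 193--199.

Wason, J., Magirr, D., Law, M., and Jaki, T. (2016). Some recommendations for multi-arm multi-stage trials. \emph{Statistical Methods in Medical Research} 25, 716--727.
\par}

\end{document}
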